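\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\DeclareMathOperator{\im}{im}

\title[Automorphism groups of cyclic Haar graphs]{Automorphism groups of cyclic Haar graphs and of double covers of circulants}
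\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism groups of cyclic Haar graphs of every order and valency, and in particular the group $\Aut(\Gamma\times K_2)$ for every circulant $\Gamma$. The group preserving the two parts is either a generalized wreath product of smaller groups, or the product of a group of affine maps with commuting normal subgroups from an explicit list: symmetric groups, quotients of $\GL_d(q)$, $\PSL_2(11)$ and $\GL_3(2)\times\ZZ_2$. For double covers of circulants only symmetric groups are needed. The theorem holds for every coloured digraph having an automorphism with two cycles. As an application we find the automorphism groups of all connected cyclic configurations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs and groups in this paper are finite. For $S\subseteq\ZZ_n$, the \textit{cyclic Haar graph} $H(\ZZ_n,S)$ has vertex set $\ZZ_n\times\{0,1\}$, and $(a,0)$ is adjacent to $(b,1)$ when $b-a\in S$. These are the bipartite graphs with a circulant biadjacency matrix. If $S=-S$ and $0\notin S$, then $H(\ZZ_n,S)$ is the double cover $\Cay(\ZZ_n,S)\times K_2$ of a circulant, and its automorphisms fixing both parts are the \textit{two-fold automorphisms} of that circulant. A connected non-bipartite circulant is \textit{unstable} when some two-fold automorphism acts differently on the two parts.

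We work in a larger class, which is better suited to recursion. A \textit{coloured digraph} on a set $\Omega$ is a function $\Gamma$ from $\Omega\times\Omega$ to a set of colours. A \textit{bicirculant} is a coloured digraph with a chosen automorphism $c$ which has exactly two cycles $\Omega_0$ and $\Omega_1$. We allow the cycles to have different lengths. By $\Aut_0(\Gamma)$ we denote the group of automorphisms fixing $\Omega_0$ and $\Omega_1$ setwise. It is the full automorphism group unless $\Gamma$ is vertex-transitive. For a connected cyclic Haar graph the full group is the extension of $\Aut_0(\Gamma)$ by the involution $(a,i)\mapsto(-a,1-i)$. A disconnected one with $S\ne\varnothing$ is a union of isomorphic connected ones.

When both cycles have length $n$, we identify $\Omega_i$ with $\ZZ_n\times\{i\}$ so that $c(a,i)=(a+1,i)$. The permutations which fix both cycles and normalize $\langle c\rangle$ are then the \textit{affine maps}
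$$
(a,i)\mapsto(ua+b_i,\,i),\qquad u\in\ZZ_n^{*},\quad b_0,b_1\in\ZZ_n .
$$
Such a map preserves $H(\ZZ_n,S)$ exactly when $uS+b_1-b_0=S$. The problem is to find the remaining automorphisms.

For circulants the corresponding problem was solved with Schur rings, through the work of Leung and Man \cite{LM} and of Evdokimov and Ponomarenko \cite{EP03,EP13}; see also Li \cite{Li05}. The group is either a generalized wreath product, or a direct product of symmetric groups and a group of affine maps.

Much less is known for two cycles. Wilson \cite{Wilson} asked when the double cover of a circulant has unexpected automorphisms. This was answered for odd order by Fernandez and Hujdurovi\'c \cite{FH}, for order $2p$ by Hujdurovi\'c, Mitrovi\'c and Morris \cite{HMM}, for order $2p^e$ by Hujdurovi\'c and Kov\'acs \cite{HK}, and for square-free order by Bychawski \cite{By}. These results decide whether the group is larger than expected, but do not describe it when it is.

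Cyclic Haar graphs were introduced by Hladnik, Maru\v si\v c and Pisanski \cite{HMP}. Their symmetries, and those of bicirculants, have been studied for prime $n$ \cite{MMSF}, for small valency \cite{KK,KKP,KKM}, and under the assumption of arc-transitivity \cite{DGJ}. Dobson \cite{Dobson} divided the automorphism groups of Haar graphs of abelian groups into four families. Three of them reduce to other graphs, and the fourth was left undetermined (see also \cite{DR}). In this paper we describe $\Aut_0(\Gamma)$ for every bicirculant.

\medskip

In Section \ref{sec:defs} we introduce the two ingredients of the answer. A \textit{wreath decomposition} (Definition \ref{def:wreath}) splits $\Gamma$ into a quotient and pieces, all with fewer vertices. The automorphisms respecting it form the \textit{generalized wreath product} of the groups of these smaller objects. We call $\Gamma$ \textit{indecomposable} if $\Aut_0(\Gamma)$ is not of this form; the two cycles then have the same length $n$. A \textit{standard group} (Definition \ref{def:standard}) is one of the groups
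$$
\Sym(m),\qquad \GL_d(q)/(\text{a group of scalars}),\qquad \PSL_2(11),\qquad \GL_3(2)\times\ZZ_2
$$
in an explicit action on $\ZZ_n\times\{0,1\}$. Its \textit{degree} is $m$, $\frac{q^d-1}{q-1}$, $11$ or $7$, respectively.

Section \ref{sec:p} deals with normal $p$-subgroups. As usual, $O_p(G)$ is the largest normal $p$-subgroup of $G$.

\begin{thm}\label{thm:p}
Let $\Gamma$ be an indecomposable bicirculant and $G=\Aut_0(\Gamma)$. For a prime $p$, let $Y_p$ be the largest $p$-subgroup of $\langle c\rangle$ which is normal in $G$. Then either $Y_p$ is its own centralizer in $O_p(G)$, or $p=2$ and $O_2(G)=O_2(M)$ for a standard group $M\unlhd G$ of degree $4$.
\end{thm}

Sections \ref{sec:group} and \ref{sec:comp} deal with the \textit{components} of $G$, that is, its subnormal quasisimple subgroups.

\begin{thm}\label{thm:comp}
Let $\Gamma$ be an indecomposable bicirculant and $G=\Aut_0(\Gamma)$. Every component of $G$ is normal, and is the derived subgroup of a standard group contained in $G$.
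\end{thm}

In Section \ref{sec:main} we put these together and obtain the main result.

\begin{thm}\label{thm:main}
For every bicirculant $\Gamma$ one of the following holds.
\begin{enumerate}[i.]
\item $\Aut_0(\Gamma)$ is the generalized wreath product given by a wreath decomposition of $\Gamma$.
\item Both cycles have the same length and
$$
\Aut_0(\Gamma)=M_1M_2\cdots M_s\,A\qquad(s\ge0),
$$
where $A$ is the group of affine automorphisms of $\Gamma$, and $M_1,\dots,M_s$ are pairwise commuting normal standard subgroups of pairwise coprime degrees.
\end{enumerate}
\end{thm}

As in the theorem for circulants, the first alternative is recursive and the second is explicit. For Haar graphs both are visible in the connection set. Call $S\subseteq\ZZ_n$ \textit{partly periodic} if there are subgroups $0\ne R\le K<\ZZ_n$ and an element $b$ such that $S\setminus(K+b)$ is a union of cosets of $R$.

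\begin{thm}\label{thm:haar}
Let $\varnothing\ne S\subsetneq\ZZ_n$. The graph $H(\ZZ_n,S)$ has a wreath decomposition if and only if $S$ is partly periodic. If $S$ is not partly periodic, then $\Aut_0(H(\ZZ_n,S))$ is given by Theorem \ref{thm:main}.ii, and it contains a non-affine map if and only if $S$ has the form described in Observation \ref{obs:sets}.
\end{thm}

Call $\Gamma$ \textit{reflexible} if some automorphism fixing each cycle of $c$ conjugates $c$ to $c^{-1}$. The double cover of a circulant is reflexible, by means of $(a,i)\mapsto(-a,i)$. The next theorem therefore shows that the two-fold automorphism group of any circulant is assembled from symmetric groups and affine maps alone.

\begin{thm}\label{thm:cover}
Let $\Gamma$ be a reflexible bicirculant. In case i of Theorem \ref{thm:main} the quotient and the pieces are reflexible. If $\Gamma$ is indecomposable, then $n=n_0m_1\cdots m_s$ with pairwise coprime factors, and
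$$
\Aut_0(\Gamma)=A_0\times\Sym(m_1)\times\dots\times\Sym(m_s).
$$
Here $A_0$ acts by affine maps in the coordinate $\ZZ_{n_0}$. An element $\sigma\in\Sym(m_j)$ acts in the coordinate $\ZZ_{m_j}$, as $\sigma$ on $\Omega_0$ and as $a\mapsto\sigma(a-b_j)+b_j$ on $\Omega_1$, for a fixed $b_j\in\ZZ_{m_j}$.

If moreover $\Gamma=\Cay(\ZZ_n,S)\times K_2$ is connected, then $2b_j=0$ for all $j$. In this case $\Cay(\ZZ_n,S)$ is unstable if and only if some $b_j$ is nonzero, or $n$ is even and $uS=S+\frac n2$ for a unit $u$.
\end{thm}

Finally, suppose that $|S|\ge3$ and that the differences $s-s'$ of distinct elements of $S$ are all different. Then $H(\ZZ_n,S)$ is the incidence graph of a \textit{cyclic configuration}. Ott \cite{Ott} proved that a projective plane with two different cyclic Singer groups is Desarguesian. We extend this to all cyclic configurations. The case $|S|=3$ is in \cite{KKP}, and the isomorphism problem for cyclic configurations is solved in \cite{KKMM}.

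\begin{cor}\label{cor:config}
All automorphisms of a connected cyclic configuration are affine, with the following exceptions:
\begin{enumerate}[i.]
\item the Desarguesian plane of order $q$, with group $\PGaL_3(q)$;
\item the nonzero points of $\FF_q^2$ with the lines missing the origin, for $q\ge3$, with group $\mathrm{\Gamma L}_2(q)$;
\item the configuration given by $\{2,4,7,8\}\subseteq\ZZ_{14}$, with group $\GL_3(2)\times\ZZ_2$.
\end{enumerate}
\end{cor}

We do not use Schur rings. Instead we determine the generalized Fitting subgroup, following the usual method for primitive linear groups. As in \cite{By}, the classification of finite simple groups enters through the list of primitive groups containing a full cycle.

We do not turn the recursive case into a closed list of instability criteria. Our results also leave the following question open.

\begin{prob}
Describe the full automorphism group of a vertex-transitive bicirculant whose two cycles are not blocks.
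\end{prob}

\section{Wreath decompositions and standard groups}\label{sec:defs}

\subsection{Wreath decompositions}

The following is the two-cycle form of the generalized wreath product of \cite{EP03,EP13}. A partition is \textit{invariant} under a group if the group permutes its classes.

\begin{defi}\label{def:wreath}
A \textit{wreath decomposition} of a bicirculant $\Gamma$ is a pair $(\cK,\cR)$ of $\langle c\rangle$-invariant partitions of $\Omega$ such that
\begin{enumerate}[(1)]
\item $\cR$ refines both $\cK$ and $\{\Omega_0,\Omega_1\}$;
\item $\cK$ has at least two classes, and some class of $\cR$ has at least two elements;
\item $\Gamma$ is constant on $\Lambda\times\Lambda'$ whenever $\Lambda,\Lambda'\in\cR$ lie in different classes of $\cK$.
\end{enumerate}
The \textit{quotient} is the coloured digraph on $\cR$ with the colours from (3), and with one new colour for pairs lying in the same class of $\cK$. The \textit{piece} on $B\in\cK$ is the restriction of $\Gamma$ to $B$, where the colour of a pair also records the cycles containing its entries and whether they lie in the same class of $\cR$. The \textit{generalized wreath product} $W(\cK,\cR)$ is the group of all permutations of $\Omega$ which fix both cycles, induce an automorphism of the quotient, and map every piece isomorphically onto a piece.
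\end{defi}

By (3), $W(\cK,\cR)$ is exactly the subgroup of $\Aut_0(\Gamma)$ preserving $\cK$ and $\cR$. So $\Gamma$ is indecomposable if and only if $\Aut_0(\Gamma)$ preserves no wreath decomposition.

The quotient is a bicirculant with fewer vertices. Each piece is a bicirculant or a coloured circulant with fewer vertices, and up to powers of $c$ there are at most two pieces. Thus $W(\cK,\cR)$ is known once the groups of these smaller objects are known. All groups appearing in Theorem \ref{thm:main} can be listed from $\Gamma$ in this way, and the theorem says that the largest of them is $\Aut_0(\Gamma)$.

\subsection{Standard groups}

When both cycles have length $n$, we identify $C=\langle c\rangle$ with $\ZZ_n$ and write $x+z$ for the image of a vertex $x$ under $z\in C$. The orbits of a subgroup $D\le C$ are called its \textit{cosets}, and $\Omega_i/D$ is the set of cosets inside $\Omega_i$. We often use the fact that the orbits on $\Omega_i$ of a group normalized by $C$ are the cosets of a subgroup of $C$.

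\begin{defi}\label{def:model}
A \textit{model} of \textit{length} $k$ and \textit{degree} $m$ is one of the following permutation groups on $\ZZ_k\times\{0,1\}$.
\begin{itemize}
\item[(S)] Here $k=m\ge4$, and $\Sym(m)$ acts in the same way on both copies of $\ZZ_m$.
\item[(L)] Let $q$ be a prime power, $d\ge2$ and $r\mid q-1$, with $r>1$ if $d=2$. Put $m=\frac{q^d-1}{q-1}$ and $k=mr$. Regard $V=\FF_{q^d}$ as a vector space over $\FF_q$ with trace $\Tr:V\to\FF_q$, and let $\varphi:\FF_{q^d}^*\to\ZZ_k$ be an epimorphism. For $g\in\GL(V)$ define $g^*$ by $\Tr(gv\cdot g^*w)=\Tr(vw)$. The model consists of the permutations
$$
(\varphi(v),0)\mapsto(\varphi(gv),0),\qquad(-\varphi(w),1)\mapsto(-\varphi(g^*w),1).
$$
They are well defined since $\ker\varphi\le\FF_q^*$.
\item[(E1)] Here $k=m=11$, and $\PSL_2(11)$ acts on the cosets of two non-conjugate subgroups $A_5$.
\item[(E2)] Here $k=14$ and $m=7$. Let $P_0,P_1\cong S_4$ be the stabilizers in $\GL_3(2)$ of a point and of a line of the Fano plane. The group $\GL_3(2)\times\{\pm1\}$ acts on the cosets of the two subgroups $\{(g,\mathrm{sgn}\,g)\mid g\in P_i\}$.
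\end{itemize}
In (E1) and (E2), a cyclic subgroup of order $k$ is regular on both coset spaces, and we use it to identify them with $\ZZ_k$.
\end{defi}

Every model contains all translations of $\ZZ_k\times\{0,1\}$, and commutes with the translations by $m\ZZ_k$.

\begin{defi}\label{def:standard}
Take a model, and let $n$ be a multiple of $k$ with $\gcd(n/k,m)=1$. Identify $\ZZ_k$ with the subgroup $D$ of order $k$ of $\ZZ_n$, and put $Z=m\ZZ_n$. Then $D+Z=\ZZ_n$ and $D\cap Z=mD$. Hence the rule $g(x+z)=g(x)+z$, for $z\in Z$, extends the model to $\ZZ_n\times\{0,1\}$. A \textit{standard group of degree $m$} is a conjugate of such an extension by an affine map.
\end{defi}

A standard group $M$ contains $D$ and commutes with $Z$. The orbits of $M$, and also those of its derived subgroup $M'$, are the cosets of $D$. The standard groups of degree $4$ are $\Sym(4)$ and $\GL_2(3)$.

\begin{obs}\label{obs:sets}
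Attach two subsets of $\ZZ_k$ to each model as follows.
$$
\begin{array}{c|c|c}
&T_1&T_2\\ \hline
\text{(S)}&\{0\}&\ZZ_m\setminus\{0\}\\
\text{(L)}&\{-\varphi(v)\mid\Tr\,v=1\}&\{-\varphi(v)\mid v\ne0,\ \Tr\,v=0\}\\
\text{(E1)}&\{1,3,4,5,9\}&\{0,2,6,7,8,10\}\\
\text{(E2)}&\{2,4,7,8\}&\{3,5,6,10,12,13\}
\end{array}
$$
Some standard group with this model preserves $H(\ZZ_n,S)$ if and only if $k\mid n$, $\gcd(n/k,m)=1$, and for some unit $u$ and some $b$ the set $uS+b$ is a union of sets $T_j+z$ with $j\in\{1,2\}$ and $z\in m\ZZ_n$.
\end{obs}

\begin{proof}
Since $MC=MZ$ and $D\le M$, the vertex $(0,0)$ has the same stabilizer in $MC$ as in $M$. So $M$ preserves the graph exactly when $S\times\{1\}$ is a union of orbits of this stabilizer. It suffices to check that in the model, up to an affine change of coordinates, these orbits are the translates of $T_1$ and $T_2$ by $m\ZZ_k$.

This is clear for (S). For (L) it holds because $\GL(V)$ is transitive on the pairs of nonzero $v,w$ with a given value of $\Tr(vw)$. The model (E1) is the well-known action on the Paley biplane.

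In (E2), the two sign characters agree on $P_0\cap P_1\cong S_3$ for a non-incident point and line. They differ on $P_0\cap P_1\cong D_8$ for an incident pair. This gives two orbits of length $4$, exchanged by adding $7$, and one orbit of length $6$. Choose the origins to be fixed by an element of order $3$ normalizing $\ZZ_{14}$. The orbits are then invariant under multiplication by $9$, so we may take one of them to be $\{0,2,4,8\}$ or $\{2,4,7,8\}$. The first would give a Haar graph with two connected components. This is impossible, as the perfect group $\GL_3(2)$ is transitive on each part.
\end{proof}

\subsection{Indecomposable bicirculants}

Most of the paper is written under the following hypothesis.

\begin{hyp}\label{hyp}
$\Gamma$ is an indecomposable bicirculant and $G=\Aut_0(\Gamma)$.
\end{hyp}

For $R\le C$, we call a pair of vertices $(x,y)$ \textit{$R$-periodic} if $(x,y+h)$ lies in the $G$-orbit of $(x,y)$ for every $h\in R$. In that case $\Gamma$ is constant on $(x+R)\times(y+R)$ and on $(y+R)\times(x+R)$.

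\begin{obs}\label{obs:basic}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[(a)]
\item $G$ is faithful on each $\Omega_i$. In particular both cycles have the same length $n$.
\item If all pairs in $\Omega_0\times\Omega_1$ are $R$-periodic, then $R=0$.
\item Let $A\unlhd G$ be abelian, and suppose that $A_x=A_y$ or $A_xA_y=A$ for all $x,y\in\Omega$. Then $A$ is semiregular.
\end{enumerate}
\end{obs}

\begin{proof}
(a) Otherwise $\cK=\{\Omega_0,\Omega_1\}$ and the orbits of a nontrivial kernel form a $G$-invariant wreath decomposition.

(b) Translating $\Omega_1$ alone by an element of $R$ is an automorphism, so (a) applies.

(c) Let $\cK$ be the partition of $\Omega$ according to the stabilizer in $A$, and let $\cR$ consist of the $A$-orbits. If $A_xA_y=A$, then $A$ is transitive on $Ax\times Ay$. So $(\cK,\cR)$ is a $G$-invariant wreath decomposition unless $\cK$ has one class, and in that case all stabilizers are trivial.
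\end{proof}

\section{Normal $p$-subgroups}\label{sec:p}

We begin with a known elementary fact.

\begin{lem}\label{lem:regular}
Let $A$ be a transitive abelian $p$-group of permutations of $\Delta$, normalized by a cycle $t$ of length $|\Delta|$. Then either $A$ is cyclic, or $A\cong\ZZ_2^2$ and $t$ does not centralize $A$.
\end{lem}

\begin{proof}
Identify $\Delta$ with $A$, so that $t(x)=\sigma x+a$ for an automorphism $\sigma$ of $p$-power order. The hypothesis passes to quotients of $A$ by $\sigma$-invariant subgroups.

If $A=\FF_p^e$, then $t$ is a unipotent matrix of size $e+1$ and order $p^e$. This forces $p^{e-1}\le e$, so $e=1$ or $p=e=2$. Hence a counterexample $A$ has a quotient $\ZZ_4\times\ZZ_2$ satisfying the hypothesis. In that quotient $B=\{x\mid 2x=0\}$ has index $2$, so $t^2(0)=\sigma a+a\in B$. As $\sigma^2$ is trivial on $B$, we get $t^4(0)=2t^2(0)=0$, a contradiction. The last assertion holds because $A$ is its own centralizer in $\Sym(\Delta)$.
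\end{proof}

In the rest of this section we assume Hypothesis \ref{hyp}, fix a prime $p$, and write $Y=Y_p$.

\begin{lem}\label{lem:elementary}
Let $A\ne1$ be an elementary abelian normal $p$-subgroup of $G$ which centralizes $Y$. Then either $|A|=p$, or $p=2$ and $G$ has a normal standard subgroup $\Sym(4)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular} and faithfulness, the orbits of $A$ have length $p$, or length $4$ with $p=2$. If all have length $p$, then $|A|=p$ by Observation \ref{obs:basic}(c). So let $p=2$, and suppose that the orbits on $\Omega_0$ have length $4$. They are the cosets of $\langle t\rangle$, where $t\in C$ has order $4$. Put $z=t^2$, and call the cosets of $\langle z\rangle$ \textit{pairs}. By faithfulness, $G$ permutes the pairs in a given $\Omega_i$ if and only if $z$ is central in $G$.

\medskip
\textit{Case 1: $z$ is central.} The subgroup of $G$ fixing every pair is elementary abelian with orbits of length $2$. By Observation \ref{obs:basic}(c) it equals $\langle z\rangle$.

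Let $t'$ be a conjugate of $t$. On each coset of $\langle t\rangle$ in $\Omega_0$ it is a $4$-cycle with square $z$, so it agrees there with $t$ or $t^{-1}$. Hence $t't^{-1}$ lies in the subgroup $B$ fixing every pair in $\Omega_0$. This subgroup is normal, and elementary abelian by faithfulness. If its orbits on $\Omega_1$ have length $2$, then $t't^{-1}$ fixes every pair. If they have length $4$, then $G$ permutes the cosets of $\langle t\rangle$ in $\Omega_1$, and the argument used on $\Omega_0$ gives the same conclusion. Thus $t'\in\langle t\rangle$, and so $t\in Y$. But $t$ does not centralize $A$, a contradiction.

\medskip
\textit{Case 2: $z$ is not central.} Now all orbits of $A$ have length $4$. The stabilizer in $G$ of an orbit $\Delta$ induces on it a group which contains $D_8$ and does not preserve the pairs, hence all of $\Sym(\Delta)$. Let $N$ be the kernel of $G$ on the set of $A$-orbits. It contains $t$, so it also induces $\Sym(\Delta)$.

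The group $U=O_2(N)$ contains $A$ and induces the Klein group on every $\Delta$. So it is elementary abelian, and each $U/U_x$ is an irreducible $N$-module. By Observation \ref{obs:basic}(c), $|U|=4$. The centralizer $C_N(U)$ is a $2$-group, hence equals $U$. Therefore $N\cong S_4$.

The element $t$ induces a transposition in $\Aut(U)\cong S_3$, so it is not a square in $C$, and $n/4$ is odd. The group $4\ZZ_n$ has odd order and centralizes the $4$-cycle $t$, so it centralizes $N$. Finally, the $N$-equivariant bijection between $\langle t\rangle\times\{0\}$ and $\langle t\rangle\times\{1\}$ commutes with $t$, so it is a translation. Thus $N$ is standard.
\end{proof}

\begin{lem}\label{lem:abelian}
Suppose that $p$ is odd, or that $G$ has no normal standard subgroup $\Sym(4)$. Then every abelian normal $p$-subgroup of $G$ which centralizes $Y$ is contained in $Y$.
\end{lem}

\begin{proof}
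Let $A$ be maximal among the abelian normal $p$-subgroups containing $Y$. We must show that $A=Y$. By Lemma \ref{lem:elementary}, $A$ is cyclic, say of order $p^e$. All its subgroups are normal in $G$, so by faithfulness it is semiregular. Its orbits are the cosets of a subgroup $\langle t\rangle\le C$ of order $p^e$, and it suffices to prove that $t\in A$.

Let $N$ be the kernel of $G$ on the set of $A$-orbits. On each orbit $C_N(A)$ induces the same group as $A$. So $C_N(A)$ is an abelian normal $p$-subgroup, and $C_N(A)=A$. Since $\Aut(A)$ is abelian, $[G,N]\le A$. Thus every group between $A$ and $N$ is normal in $G$.

Suppose that $t\notin A$. Then $t$ acts on an orbit, identified with $\ZZ_{p^e}$, as a full cycle $x\mapsto ux+a$ with $u\ne1$. We have $u\equiv1\pmod p$. If $p=2$, then also $u\equiv1\pmod4$, because $x\mapsto a-x$ is not a $4$-cycle on $\ZZ_4$. So some power $s$ of $t$ acts on $A$ as multiplication by $1+p^{e-1}$, where $e\ge2$, and $e\ge3$ if $p=2$. Then $A\langle s\rangle$ is the modular group of order $p^{e+1}$. Its elements of order dividing $p$ form a subgroup $\ZZ_p^2$, which is normal in $G$ and centralizes $Y$. This contradicts Lemma \ref{lem:elementary}.
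\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Suppose first that $p=2$ and that $G$ has a normal standard subgroup $M\cong S_4$. Then $G=M\times C_G(M)$. As $n/4$ is odd, $O_2(G)$ fixes every $M$-orbit. An element of $C_G(M)$ fixing every $M$-orbit is trivial, so $O_2(G)=O_2(M)$.

From now on Lemma \ref{lem:abelian} applies. Let $P$ be the centralizer of $Y$ in $O_p(G)$, and assume $P\ne Y$. Let $Q/Y$ consist of the central elements of $P/Y$ of order dividing $p$. Then $Q\unlhd G$, and $Z(Q)=Y$ by Lemma \ref{lem:abelian}. So $|Q'|=p$, and commutation defines a nondegenerate alternating form on the $\FF_p$-space $V=Q/Y$. By the same lemma,
\begin{equation}\label{eq:isotropic}
\text{$V$ has no nonzero $G$-invariant totally isotropic subspace.}
\end{equation}
In particular $Q\not\cong D_8$.

For $x\in\Omega$ put $U_x=Q_xY/Y$. Since $Q_x\cap Y=1$, the group $Q_x$ is abelian and $U_x$ is totally isotropic. Fix a cycle $\Omega_i$, and let the $Q$-orbits on it be the cosets of $\langle t\rangle\le C$. For $x\in\Omega_i$, the element $t$ preserves $U_x$ and the form. The group $V/U_x$ is regular on the set of $Y$-cosets in $Qx$. By Lemma \ref{lem:regular}, either $\dim V/U_x=1$, or $p=2$, $\dim V/U_x=2$ and $t$ acts nontrivially on $V/U_x$.

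\medskip
\textit{Step 1: $Q$ is semiregular.} Suppose that $U_x\ne0$ for $x\in\Omega_i$. Since $\dim U_x\le\dim V/U_x\le2$ and $\dim V$ is even, $U_x$ is dual to $V/U_x$. Hence $U_x$ contains a unique $t$-invariant line. If $U_x$ met every $U_y$ with $y\in\Omega_i$ nontrivially, this line would lie in all of them, contrary to \eqref{eq:isotropic}. So $V=U_x\oplus U_y$ for some $y\in\Omega_i$. The noncyclic abelian group $Q_y\times Y$ is then regular on $Qx$ and normalized by $t$. By Lemma \ref{lem:regular} it has order $4$. Thus $Q$ has order $8$ and contains a noncentral involution, so $Q\cong D_8$, a contradiction.

\medskip
\textit{Step 2: $O_2(G)=Q\cong Q_8$.} By Step 1, $p=2$ and $\dim V=2$. The noncyclic abelian group $Q/Q'$ is regular on the set of $Q'$-cosets in $Qx$, so it has order $4$. Hence $Q\cong Q_8$ and $|Y|=2$, and therefore $P=O_2(G)$. As $P$ centralizes $V$, it induces inner automorphisms on $Q$, so $P=QC_P(Q)$. The normal subgroup $C_P(Q)/Y$ of $P/Y$ meets $Q/Y$ trivially. By the definition of $Q$ it is trivial, and $P=Q$.

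\medskip
\textit{Step 3: the standard group.} The element $t$ has order $8$ and induces a transposition in $\GL(V)\cong S_3$. So $n/8$ is odd, and by \eqref{eq:isotropic} $G$ induces all of $\Aut(Q)\cong S_4$. Let $N$ be the kernel of $G$ on the set of $Q$-orbits. The group $C_N(Q)$ induces a semiregular group on each orbit, so it is a normal $2$-subgroup of $G$ and equals $Y$. Since $N$ is normal and contains $t$, we get $N/Y\cong S_4$.

For every $x$ we have $N=Q\rtimes N_x$, with $N_x\cong S_3$ acting faithfully on $Q$. So we may identify $N$ with $\GL_2(3)$ in such a way that $\langle t\rangle\times\{0\}$ is the set of nonzero vectors. Then $t$ is a Singer cycle. The group $8\ZZ_n$ has odd order and centralizes $t$, so it centralizes $N/Y$, and hence $N$. Thus $4\ZZ_n$ centralizes $N$.

Every subgroup $S_3$ of $\GL_2(3)$ is the stabilizer of a vector or of a covector. Suppose that $N$ acts on $\langle t\rangle\times\{1\}$ as on vectors. The partition of $\Omega$ according to the stabilizer in $N$ then has four classes. As $N$ is transitive on bases, this partition and the cosets of $Y$ form a $G$-invariant wreath decomposition, which is excluded. So $N$ acts there as on covectors, and it is standard of type (L) with $(d,q,r)=(2,3,2)$.
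\end{proof}

\section{Quasisimple groups normalized by a cycle}\label{sec:group}

This section concerns a single cycle. We use the following consequence of the classification of finite simple groups.

\begin{thm}[{\cite{Jones}; see also \cite[Corollary 1.2]{Li03}}]\label{thm:jones}
Let $X$ be a non-solvable primitive group of degree $m$ containing an $m$-cycle $t$. Then one of the following holds:
\begin{enumerate}[i.]
\item $A_m\le X\le S_m$;
\item $\PGL_d(q)\le X\le\PGaL_d(q)$, acting on $m=\frac{q^d-1}{q-1}$ projective points;
\item $(X,m)$ is $(\PSL_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
\end{enumerate}
In case ii, $\langle t\rangle$ is conjugate under $\PGL_d(q)$ to the Singer subgroup $\FF_{q^d}^*/\FF_q^*$, unless $(d,q)=(2,8)$ and $t\notin\PGL_2(8)$.
\end{thm}

The socle $T$ of $X$ is simple and $2$-transitive. It has non-abelian point stabilizers and trivial centralizer in $S_m$. We treat $A_5$ of degree $5$ as $\PSL_2(4)$. We use the standard descriptions of the automorphism groups and Schur multipliers of these groups \cite{Atlas,GLS}. In particular, every automorphism of $T$ is induced by $S_m$, except when $T$ is $A_6$ of degree $6$, $\PSL_2(11)$ of degree $11$, or $\PSL_d(q)$ with $d\ge3$. In these three cases $\Aut(T)$ exchanges two inequivalent actions of degree $m$.

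\begin{lem}\label{lem:selfcent}
In Theorem \ref{thm:jones}, the group $\langle t\rangle$ is its own centralizer in $\Aut(T)$. If $T$ is $\PSL_2(11)$ of degree $11$, or $\PSL_d(q)$ with $d\ge3$, then no permutation normalizing $T$ inverts $t$.
\end{lem}

\begin{proof}
We start with the second claim. The group $\PSL_2(11)$ is self-normalizing in $S_{11}$, and the normalizer of $\langle t\rangle$ in it has order $55$. Now let $q=p^e$ and $d\ge3$. The normalizer of a Singer subgroup in $\PGaL_d(q)$ acts on it by the powers $p^j$ \cite[II.7.3]{Huppert}. Suppose $p^j\equiv-1\pmod m$. Since $p^{ed}\equiv1\pmod m$, we may assume $0\le j\le ed/2$. Then $m\le q^{d/2}+1$, which is false.

A permutation centralizing $t$ lies in $\langle t\rangle$. So for the first claim we need only consider automorphisms not induced by $S_m$. An outer automorphism of $S_6$ does not preserve the class of $6$-cycles. In $\PGL_2(11)$ a subgroup of order $11$ is self-centralizing. For $d\ge3$, such an automorphism is the product of $g\mapsto g^*$, which inverts $t$, and an element of $\PGaL_d(q)$, which does not.
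\end{proof}

In the next two lemmas $C$ is a regular cyclic group of permutations of a set $\Sigma$, written additively. Related results for almost simple and innately transitive groups are due to Li and Praeger \cite{LP}.

\begin{lem}\label{lem:one}
Let $L\le\Sym(\Sigma)$ be quasisimple and normalized by $C$. Let the $L$-orbits be the cosets of $D\le C$, let $Z$ be the centralizer of $L$ in $C$, and put $m(L)=|C:Z|$.
\begin{enumerate}[(a)]
\item $D+Z=C$, and $LC$ induces on $\Sigma/Z$ a group from Theorem \ref{thm:jones} with socle $L/Z(L)$.
\item The stabilizer in $L$ of the coset $x+Z$ is $N_L(L_x)$, and $L_x=L_y$ if and only if $y\in x+Z$.
\item If $L_1$ is another such group and commutes with $L$, then $m(L)$ and $m(L_1)$ are coprime.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Delta$ be an $L$-orbit. A system of maximal proper blocks of $LD$ on $\Delta$ consists of the cosets of some $D_1<D$. The group induced on $\Delta/D_1$ is primitive and contains a full cycle. The image of $L$ is a nontrivial normal quasisimple subgroup, so it is the socle $T\cong L/Z(L)$.

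An automorphism of a quasisimple group which is trivial modulo the centre is trivial. So an element of $D$ centralizes $L$ if and only if it is trivial on $\Delta/D_1$; that is, $D\cap Z=D_1$. The automorphisms of $T$ induced by $C$ commute with those induced by $D$. By Lemma \ref{lem:selfcent}, $C=D+Z$. This identifies $\Sigma/Z$ with $\Delta/D_1$.

(b) The stabilizer $P$ of $x+Z$ in $L$ commutes with $Z$, so it acts on $x+Z$ by translations. Hence $L_x$ is the kernel of this action, and it contains $P'$. Since $P/Z(L)$ is non-abelian, $L_x$ is not central, so it is not normal in $L$. As $P$ is maximal, $N_L(L_x)=P$. Different cosets have different stabilizers, and (b) follows.

(c) By (b), the orbits of $L_1$ lie in cosets of $Z$. Let $p$ be a prime dividing $m(L_1)$. By (a), applied to $L_1$, the subgroup whose cosets are the $L_1$-orbits contains the Sylow $p$-subgroup of $C$. So $Z$ contains it too, and $p\nmid m(L)$.
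\end{proof}

\begin{lem}\label{lem:support}
Let $C\le X\le\Sym(\Sigma)$, and let $L$ be a component of $X$. Then the supports of the distinct $X$-conjugates of $L$ are pairwise disjoint and cover $\Sigma$.
\end{lem}

\begin{proof}
Recall that distinct components commute. We first prove the claim for the $C$-conjugates $L_1,\dots,L_h$ of $L$, by induction on $|\Sigma|$. Put $E=L_1\cdots L_h$.

Suppose that $E$ is transitive. On a system of maximal proper blocks, $EC$ induces a non-solvable primitive group with a full cycle. This group is almost simple, so exactly one $L_j$ acts nontrivially on the blocks. As $C$ permutes the $L_j$ transitively, $h=1$.

Otherwise the $E$-orbits are the cosets of some $D<C$. Let $\Delta$ be one of them. Those $L_j$ which act nontrivially on $\Delta$ induce distinct components of the group induced by $ED$. They have no fixed points on $\Delta$, being normal in $E$. By induction $D$ normalizes each of them. By Lemma \ref{lem:one}, the orders of the automorphism groups which $D$ induces on these $L_j/Z(L_j)$ are greater than $1$ and pairwise coprime. But they are equal, since the $L_j$ are conjugate under the abelian group $C$. So only one $L_j$ acts nontrivially on $\Delta$, which completes the induction.

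It follows that the support of $L$ is a coset of $K=N_C(L)$. Let $\widetilde L$ be an $X$-conjugate of $L$. Its support has the same size, so $N_C(\widetilde L)=K$. Replacing $\widetilde L$ by a $C$-conjugate, we may assume that the supports coincide. Apply Lemma \ref{lem:one} to $K$ acting on this common support. By (b), $m(L)$ is the number of distinct stabilizers in $L$ of points of the support, so $m(L)=m(\widetilde L)>1$. By (c) the two groups do not commute. Hence $\widetilde L=L$.
\end{proof}

\section{Components}\label{sec:comp}

In this section we assume Hypothesis \ref{hyp} and prove Theorem \ref{thm:comp}. Let $L$ be a component of $G$.

\begin{lem}\label{lem:normal}
$L$ is normal in $G$.
\end{lem}

\begin{proof}
Since $G$ is faithful on both cycles, Lemma \ref{lem:support} shows that the supports of the conjugates of $L$ form a partition $\cK$ of $\Omega$. If there were several conjugates, then $\cK$ and the orbits of their product would be a $G$-invariant wreath decomposition.
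\end{proof}

Let $Z=m\ZZ_n$ be the centralizer of $L$ in $C$, and put $T=L/Z(L)$. By Lemma \ref{lem:one}, $T$ acts on each $\Omega_i/Z$ as in Theorem \ref{thm:jones}. The stabilizer in $LC$ of a coset $\Lambda$ of $Z$ acts on it by translations. This defines a homomorphism
$$
\theta_\Lambda:(LC)_\Lambda\to Z,\qquad\text{with}\quad\theta_{g\Lambda}(ghg^{-1})=\theta_\Lambda(h)\ \text{ for }g\in LC.
$$
We call the cycle $\Omega_i$ \textit{twisted} if $\theta_\Lambda$ is nontrivial on $L_\Lambda$ for $\Lambda\subseteq\Omega_i$. If $\Omega_i$ is not twisted, the $L$-orbits on it have length $m$.

\begin{lem}\label{lem:centre}
The group $LC/Z$ is faithful on $\Omega_0/Z$. The order of $Z(L)$ divides $\gcd(m,n/m)$, which in turn divides the index of $T$ in $LC/Z$. In case ii of Theorem \ref{thm:jones}, $L$ is a quotient of $\SL_d(q)$. In the other cases $L=T$.
\end{lem}

\begin{proof}
Let $h\in LC$ be trivial on $\Omega_0/Z$. Then $h$ centralizes $L$, so $\theta_\Lambda(h)$ is the same for all $\Lambda\subseteq\Omega_0$. By faithfulness $h\in Z$. This proves the first claim, and shows that $Z(L)=L\cap Z$.

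Choose representatives $x_1,\dots,x_m$ of the cosets in $\Omega_0/Z$. For $g\in LC$ write $gx_j=x_{g(j)}+z_j$ with $z_j\in Z$. The transfer $g\mapsto\sum_jz_j$ is a homomorphism $LC\to Z$. It is trivial on $L$, sends $c$ to the generator $m$ of $Z$, and sends $z\in Z$ to $mz$. So $m$ annihilates $Z(L)$, and $LC/LZ$ maps onto $Z/mZ$. This gives the two divisibilities.

In case iii the index is $1$, so $L=T$. If $T=A_m$ with $m\ge6$, then $|Z(L)|\le2$. In the double cover of $A_m$ the preimage of $A_{m-1}$ is perfect, whereas $\theta_\Lambda$ is injective on $Z(L)$. So again $L=T$. In case ii, $|Z(L)|$ divides $m$ and is therefore coprime to $q$. Every such perfect central extension of $\PSL_d(q)$ is a quotient of $\SL_d(q)$ \cite[Section 6.1]{GLS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We compare the actions of $T$ on $\Omega_0/Z$ and $\Omega_1/Z$. If they are inequivalent, then $T$ is $\PSL_2(11)$ with $m=11$, or $\PSL_d(q)$ with $d\ge3$ acting on points and on hyperplanes. The two actions of $A_6$ cannot occur together, since $c$ induces a $6$-cycle on both sides.

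If the actions are equivalent, let $\cK$ be the partition of $\Omega$ according to the subgroup $N_L(L_x)$. It is $G$-invariant and has $m$ classes, each made of one coset of $Z$ from each cycle.

\medskip
\textit{Case 1: the actions are equivalent and neither cycle is twisted.} The $L$-orbits are the cosets of a subgroup $D$ of order $m$, and $\ZZ_n=D\oplus Z$. The $L$-equivariant bijection $\Omega_0/Z\to\Omega_1/Z$ is unique. So it commutes with $c$ and is a translation. Hence $L$ lies in a standard group $M$ of type (S). Since $L$ is $2$-transitive on $D$, the groups $L$ and $M$ have the same orbits on $\Omega\times\Omega$. Therefore $M\le G$, and $L=M'$ because $L$ is normal.

\medskip
\textit{Case 2: the actions are equivalent, some cycle is twisted, and $T$ is not $\PSL_2(q)$ on the projective line.} The stabilizer of a coset in $L$ is not perfect, so $T$ is $M_{11}$, or $\PSL_d(q)$ with $d\ge3$. Let $P_\alpha$ and $P_\beta$ be the stabilizers in $L$ of two different classes of $\cK$. We claim that
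\begin{equation}\label{eq:onto}
P_\alpha\cap P_\beta\longrightarrow P_\alpha/P_\alpha'\times P_\beta/P_\beta'\quad\text{is onto.}
\end{equation}

In $\SL_d(q)$ with $(d,q)\ne(3,2)$, the abelianization of a point stabilizer is $\FF_q^*$, given by the eigenvalue at the point. Since $d\ge3$, diagonal matrices prove \eqref{eq:onto}.

In $\GL_3(2)$, the transvection with centre $\alpha$ and axis $\alpha\beta$ is even in $P_\alpha\cong S_4$ and odd in $P_\beta$. The same holds with $\alpha$ and $\beta$ exchanged, and \eqref{eq:onto} follows.

In $M_{11}$ we have $P_\alpha\cong M_{10}$ and $P_\alpha'\cong A_6$. The stabilizer of three points $\alpha,\beta,\gamma$ is $Q_8$, and it meets $P_\alpha'$ in a subgroup of order $4$. Its normalizer $\GL_2(3)$ permutes transitively both the three points and the three subgroups of order $4$ \cite{Atlas}. So $P_\alpha'$ and $P_\beta'$ meet $Q_8$ in different subgroups, which proves \eqref{eq:onto}.

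Let $\cR$ consist of the sets $N_L(L_x)x$. This partition is $G$-invariant, and it has a class with at least two elements because some cycle is twisted. By \eqref{eq:onto}, $(\cK,\cR)$ is a wreath decomposition. So Case 2 does not occur.

\medskip
\textit{Case 3: the actions are inequivalent, and either $T=\PSL_2(11)$, or $T=\GL_3(2)$ and some cycle is twisted.} By Lemma \ref{lem:centre}, $LC=L\times Z$ and $\gcd(m,n/m)=1$. So $L$ contains the subgroup of order $m$ of $C$. If $T=\PSL_2(11)$, then the stabilizers $A_5$ are perfect, neither cycle is twisted, and $L$ is standard of type (E1).

Let $T=\GL_3(2)$. On a twisted cycle, $\theta_\Lambda$ restricts to the sign character of $L_\Lambda\cong S_4$, with values in $R=\{0,n/2\}$. The common stabilizer of a point and a line is $S_3$ or $D_8$, and the sign is nontrivial on it. If only one cycle were twisted, all pairs in $\Omega_0\times\Omega_1$ would therefore be $R$-periodic, contrary to Observation \ref{obs:basic}(b). So both are twisted, and $L\times R$ is standard of type (E2).

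\medskip
\textit{Case 4: all remaining possibilities.} Now $T=\PSL_d(q)$. Either $d=2$ and some cycle is twisted, or $d\ge3$ and the actions are inequivalent. If $(d,q)=(3,2)$, neither cycle is twisted.

The element $c$ induces a Singer cycle. Indeed, otherwise $LC/Z=\PGaL_2(8)$, and $(LC)_\Lambda$ acts nontrivially on $L_\Lambda/L_\Lambda'\cong\ZZ_7$. Then $\theta_\Lambda$ vanishes on $L_\Lambda$ for all $\Lambda$, and no cycle is twisted.

Put $V=\FF_{q^d}$ and let $\pi:\SL(V)\to L$ be an epimorphism. We may identify each $\Omega_i/Z$ with the set of projective points of $V$, so that $\pi(g)$ acts as $g$ on $\Omega_0/Z$ and as $g^*$ on $\Omega_1/Z$. We may also assume that $Z\times\{0\}$ is the point $\langle1\rangle$, and that $c$ acts on $\Omega_0/Z$ as multiplication by a primitive element $\omega$. Then $c$ acts on $\Omega_1/Z$ as $\omega^*=\omega^{-1}$, and
\begin{equation}\label{eq:conj}
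c\,\pi(g)\,c^{-1}=\pi(\omega g\omega^{-1}),
\end{equation}
since both sides are homomorphisms from a perfect group which agree modulo $Z(L)$.

\smallskip
\textit{Coordinates.} For $(d,q)\neq(3,2)$, the stabilizer of a vector in $\SL(V)$ is the derived subgroup of the stabilizer of its projective point. So in all cases it fixes the corresponding coset of $Z$ pointwise, and the same holds for covectors. Hence there are maps $\Phi_i:V\setminus\{0\}\to\Omega_i$, sending each vector into the coset of its projective point, such that $\Phi_0(1)=(0,0)$ and
$$
\Phi_0(gv)=\pi(g)\Phi_0(v),\qquad\Phi_1(g^*w)=\pi(g)\Phi_1(w)\qquad(g\in\SL(V)).
$$
By \eqref{eq:conj}, the maps $v\mapsto c^{-1}\Phi_0(\omega v)$ and $w\mapsto c^{-1}\Phi_1(\omega^{-1}w)$ satisfy the same two equations, and take their values in the same cosets. As $\SL(V)$ is transitive on nonzero vectors, they differ from $\Phi_0$ and $\Phi_1$ by constants in $Z$. It follows that
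$$
\Phi_0(v)=(\varphi(v),0),\qquad\Phi_1(w)=(b-\psi(w),1)
$$
for some $b$ and some homomorphisms $\varphi,\psi:\FF_{q^d}^*\to\ZZ_n$ with $\varphi(\omega),\psi(\omega)\in1+Z$. In particular $\varphi^{-1}(Z)=\psi^{-1}(Z)=\FF_q^*$. So every $g\in\GL(V)$ defines a permutation $\hat g$ of $\Omega$ by
$$
\Phi_0(v)+z\mapsto\Phi_0(gv)+z,\qquad\Phi_1(w)+z\mapsto\Phi_1(g^*w)+z\qquad(z\in Z),
$$
and $\hat g=\pi(g)$ for $g\in\SL(V)$.

For $z\in Z$, let $\rho(z)$ be the permutation which translates $\Omega_1$ by $z$ and fixes $\Omega_0$. For $u\in\FF_{q^d}^*$, the map $\hat u$ translates $\Omega_0$ by $\varphi(u)$ and $\Omega_1$ by $\psi(u)$. So $\rho(\varphi(u)-\psi(u))\,\hat u\in C$. If $\det u=1$, then $\hat u\in L$, and faithfulness gives $\varphi(u)=\psi(u)$. Therefore $\varphi(u)-\psi(u)=\varepsilon(\det u)$ for a homomorphism $\varepsilon:\FF_q^*\to Z$. Since $\GL(V)=\FF_{q^d}^*\,\SL(V)$, we obtain
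\begin{equation}\label{eq:lift}
\rho(\varepsilon(\det g))\,\hat g\in G\qquad\text{for all }g\in\GL(V).
\end{equation}

\smallskip
\textit{The homomorphism $\varepsilon$ is zero.} Suppose not, and let $R\le\im\varepsilon$ have prime order $\ell$. Consider a pair $(\Phi_0(v)+z,\Phi_1(w)+z')$. If $\Tr(vw)\ne0$ or $d\ge3$, there are elements $g$ of every determinant with $gv=v$ and $g^*w=w$. By \eqref{eq:lift} the pair is $R$-periodic. For $d\ge3$ this already contradicts Observation \ref{obs:basic}(b).

Let $d=2$, and let $\chi$ be the restriction of $\varphi$ to $\FF_q^*$. If $\Tr(vw)=0$, then for each $\lambda\in\FF_q^*$ there is $g$ with $gv=\lambda v$, $g^*w=w$ and $\det g=\lambda$. So the pair is $\im(\varepsilon-\chi)$-periodic. By Observation \ref{obs:basic}(b), $R\not\le\im(\varepsilon-\chi)$. Thus $\varepsilon$ and $\chi$ have the same $\ell$-primary part. The restriction of $\psi$ to $\FF_q^*$ is $\chi-2\varepsilon$, so $R$ lies in both $\varphi(\FF_q^*)$ and $\psi(\FF_q^*)$.

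Now apply \eqref{eq:lift} to diagonal matrices. It shows that pairs in $\Omega_0$ from different cosets of $Z$ are $\varphi(\FF_q^*)$-periodic, and that such pairs in $\Omega_1$ are $\psi(\FF_q^*)$-periodic. The vertices $\Phi_0(v)$ and $\Phi_1(w)$ lie in the same class of $\cK$ exactly when $\Tr(vw)=0$. Hence all pairs from different classes of $\cK$ are $R$-periodic. The coset $x+R$ is the orbit of $x$ under the subgroup of order $\ell$ of the cyclic group $N_L(L_x)/L_x$. So $G$ permutes the cosets of $R$, and together with $\cK$ they form a $G$-invariant wreath decomposition. This is a contradiction.

\smallskip
We conclude that $\varphi=\psi$, and that $M=\{\hat g\mid g\in\GL(V)\}$ is contained in $G$. The subgroup $D=\im\varphi$ satisfies $D+Z=\ZZ_n$ and has order $mr$, where $r=|\varphi(\FF_q^*)|$. If $d=2$, then $r>1$ because some cycle is twisted. So $M$ is standard of type (L), and $M'=L$.
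\end{proof}

\section{Main results}\label{sec:main}

We need one more general fact. An element of a finite group $H$ which centralizes the Fitting subgroup $F(H)$ and all components of $H$ lies in $F(H)$ \cite[Section 31]{Asch}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume Hypothesis \ref{hyp}. Let $M_1,\dots,M_s\le G$ be the standard groups which Theorem \ref{thm:comp} attaches to the components of $G$, together with the group of degree $4$ if the second alternative of Theorem \ref{thm:p} occurs. Let $M_j$ have degree $m_j$, and put $L_j=M_j'$ and $Z_j=m_j\ZZ_n$. Let $D_j$ be the subgroup whose cosets are the orbits of $M_j$ and of $L_j$.

The groups $L_j$ are normal in $G$. They commute pairwise, since a component commutes with all other components and with every solvable normal subgroup. They also have the following two properties.
\begin{enumerate}[(1)]
\item Two vertices of $\Omega_0$ have the same stabilizer in $L_j$ if and only if they lie in the same coset of $Z_j$. In particular $G$ acts on $\Omega_0/Z_j$.
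\item An element of $G$ which is trivial on $\Omega_0/Z_j$ centralizes $L_j$.
\end{enumerate}
For components, (1) is Lemma \ref{lem:one}(b), and for $A_4$ and $\SL_2(3)$ it is immediate. In (2), the element centralizes $L_j/Z(L_j)$, and there is no nontrivial homomorphism $L_j\to Z(L_j)$.

Let $i\ne j$. Since $L_i$ centralizes $L_j$, property (1) gives $D_i\le Z_j$. So $M_i$ is trivial on $\Omega_0/Z_j$. Also $Z_j+Z_i\supseteq D_i+Z_i=\ZZ_n$, so $m_i$ and $m_j$ are coprime.

\smallskip
Take $g\in G$. The group induced by $M_j$ on $\Omega_0/Z_j$ is $\Sym(m_j)$, $\PGL_d(q)$ or $\PSL_2(11)$. By Theorem \ref{thm:jones} it is normal in the group induced by $G$; for $m_j=4$ this is trivial. It contains the image of $C$, hence also that of $gCg^{-1}$. Its regular cyclic subgroups are all conjugate. So after multiplying $g$ on the left by an element of $M_1\cdots M_s$, we may assume that $gcg^{-1}$ acts as a translation on every $\Omega_0/Z_j$. By the Chinese remainder theorem there is an integer $u$ such that
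$$
h=c^{-u}gcg^{-1}
$$
is trivial on every $\Omega_0/Z_j$. By (2), $h$ centralizes every $L_j$.

Let $Y=\prod_pY_p$ and $H=C_G(Y)$. This is a normal subgroup containing $C$, so $h\in H$. The components of $H$ are among the $L_j$. By Theorem \ref{thm:p}, either $F(H)\le Y$, or $F(H)\le Y_{\mathrm{odd}}\times O_2(M_j)$, where $m_j=4$ and $Y_{\mathrm{odd}}$ is the odd part of $Y$. Note that $O_2(M_j)\le L_j$. In both cases $h$ centralizes $F(H)$ and all components of $H$, so $h\in F(H)$.

In the first case $h\in C$. In the second case $h$ and $Y_{\mathrm{odd}}$ are trivial on $\Omega_0/4\ZZ_n$. The kernel of $M_j$ on this set lies in $C$, so again $h\in C$. Thus $g$ normalizes $C$ and is affine. We have proved that $G=M_1\cdots M_sA$.

\smallskip
It remains to show that the $M_j$ are normal and commute. If $M_j$ is not of type (S), then $M_j=L_jD_j$. This group is normalized by $A$. It is centralized by each $M_i$ with $i\ne j$, by (2) and because $D_j\le Z_i$. If $M_j$ is of type (S), it consists of all permutations of $\Omega$ which normalize $L_j$ and fix each $L_j$-orbit. So it is normal in $G$. It is faithful on $\Omega_0/Z_j$, where $M_i$ is trivial, and so $[M_i,M_j]=1$.
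\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
If $S$ is partly periodic, then the translates of $(K\times\{0\})\cup((K+b)\times\{1\})$ and the cosets of $R$ form a wreath decomposition.

Conversely, let $(\cK,\cR)$ be a wreath decomposition. On one of the cycles $\cR$ consists of the cosets of some $R\ne0$. If some class of $\cK$ meets both cycles, then $\cK$ consists of the translates of a set as above, with $R\le K<\ZZ_n$. Then $S\setminus(K+b)$ is a union of cosets of $R$. Otherwise $S$ itself is such a union. Then $R\ne\ZZ_n$, and we take $K=R$.

So if $S$ is not partly periodic, Theorem \ref{thm:main}.ii applies. The affine maps form a metabelian group, and no standard group is metabelian. Hence there is a non-affine automorphism in $\Aut_0(H(\ZZ_n,S))$ exactly when some standard group preserves the graph. Observation \ref{obs:sets} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
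Let $\iota\in G=\Aut_0(\Gamma)$ invert $c$. If $G=W(\cK,\cR)$, then $\iota$ acts on the quotient. Every $B\in\cK$ is fixed by some $c^j\iota$, which also inverts $c$. So the quotient and the pieces are reflexible.

Now let $\Gamma$ be indecomposable, and keep the notation of the proof of Theorem \ref{thm:main}. We may assume that $\iota$ acts on $\Omega_0$ as $a\mapsto-a$. On $\Omega_0/Z_j$ it normalizes the image of $L_j$ and inverts the image of $c$. By Lemma \ref{lem:selfcent}, $M_j$ is of type (S), or of type (L) with $d=2$.

In the latter case, the $\FF_q$-linear map $v\mapsto v^q$ gives an element $f\in M_j$ which acts on $D_j\times\{0\}$ as multiplication by $q$. Since $m_j=q+1$, the element $\iota f$ is trivial on $\Omega_0/Z_j$. By (2) it centralizes $L_j$. It fixes $(0,0)$, so it fixes $D_j\times\{0\}$ pointwise. Thus $|D_j|=(q+1)r$ divides $q+1$, contrary to $r>1$.

So all $M_j$ are of type (S), and $\ZZ_n=\ZZ_{n_0}\times\ZZ_{m_1}\times\dots\times\ZZ_{m_s}$. An affine automorphism acts coordinatewise. Its $j$-th coordinate, for $j\ge1$, normalizes $L_j$ and fixes each $L_j$-orbit, so it lies in $M_j$. This gives the direct product.

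Finally, let $\Gamma=\Cay(\ZZ_n,S)\times K_2$ be connected. The $j$-th coordinate of the automorphism $(a,i)\mapsto(-a,i)$ lies in $M_j$, which gives $2b_j=0$. The group $M_j$ acts in the same way on both cycles exactly when $b_j=0$. If $uS+b=S$, then also $uS-b=S$, so $S+2b=S$, and $2b=0$ by faithfulness. So some affine automorphism acts differently on the two cycles exactly when $n$ is even and $uS=S+\frac n2$ for a unit $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:config}]
The set $S$ has no repeated difference, so it contains no coset of a nontrivial subgroup. By connectedness it lies in no coset of a proper subgroup. Hence it is not partly periodic. Suppose that there is a non-affine automorphism. By Theorem \ref{thm:haar} we may assume that $S$ is a union of sets $T_j+z$, belonging to a normal standard group $M$. Only a set $T_j$ without repeated differences can occur, and if $|T_j|\ge2$, then at most one of its translates occurs.

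In type (S), the set $T_2$ has repeated differences, so $S\subseteq m\ZZ_n$, contrary to connectedness. In type (E1) both sets have repeated differences. In type (E2) only $T_1$ can occur.

In type (L), $|T_1|=q^{d-1}$ and no difference of distinct elements of $T_1$ lies in $m\ZZ_k$. If $T_1$ occurs, then
$$
q^{d-1}(q^{d-1}-1)\le r(m-1)\le(q-1)(m-1)=q(q^{d-1}-1),
$$
so $d=2$ and $r=q-1$. The set $T_2$ is a union of cosets of a subgroup of order $r$. If it occurs, then $r=1$, and so $d\ge3$. Also $|T_2|(|T_2|-1)\le m-1=q|T_2|$, which forces $d=3$.

In every case $S$ is a single translate of some $T_j$, and $n=k$ by connectedness. These are the three listed configurations. In each of them the kernel of the automorphism group on $\Omega_0/m\ZZ_n$ centralizes the transitive group $M'$. So this kernel is semiregular and equals $m\ZZ_n$. The induced group lies in $\PGaL_d(q)$, where $(d,q)=(3,2)$ in type (E2). The listed groups act on the configurations and attain this bound.
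\end{proof}

\end{document}
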